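# Exact runtime bounds for predicative rewrite systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avanzini, Eguchi and Moser proved that a constructor rewrite system compatible with the small polynomial path order, with recursion depth $d$, has innermost runtime $O(n^d)$. We weaken the hypothesis and strengthen the conclusion. The data flow of a system is recorded in a *scheme*. We characterise the schemes all of whose instances run in polynomial time. For each such scheme we compute the worst-case runtime up to a constant factor, as a function of the individual argument depths. It is always a minimum of finitely many polynomials. The result covers the orders sPOP\* and POP\*, with or without parameter substitution, and systems that none of them orients. We also disprove, for every $d\ge1$, the conjecture of Avanzini, Eguchi and Moser that degree $d$ corresponds to $d$ nested safe recursions.

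## 1. Previous results and what is new

Following Bellantoni and Cook [4], the arguments of a function $f(\vec x;\vec y)$ are split into *normal* arguments $\vec x$ and *safe* arguments $\vec y$.

**Path orders.** The main theorem of Avanzini, Eguchi and Moser [1] concerns constructor systems compatible with the order sPOP\* and of recursion depth $d$. It bounds the innermost derivation height of $f(\vec u;\vec v)$ by a polynomial of degree $d$ in the sum of the depths of $\vec u$. The same holds for the extension with parameter substitution. The bound is tight in the sense that, for each $d$, some system attains it.

The order POP\* of Avanzini and Moser [2], and its extension with parameter substitution, also allow multiset comparison and function calls in normal arguments. These orders give polynomial bounds, but not the exact degree. We call these *the four orders*.

**Exact bounds in other models.** Colcombet, Daviaud and Zuleger [9] showed that the longest run of a terminating size-change system with values in $[0,N]$ has length $\Theta(N^\alpha)$, for a computable rational $\alpha$. Zuleger [11] obtained integer exponents for deterministic size-change systems. These results have one size parameter, and the systems have no nested calls or return values. Ben-Amram and Hamilton [5] compute tight multivariate polynomial bounds for imperative programs with explicit loop bounds. Their language has no decrements or recursive procedures.

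**New results.**

1. Theorem 1 replaces compatibility with an order by a decidable condition that is necessary and sufficient at the level of schemes.
2. It replaces $O(n^d)$ by a multivariate bound, with a matching lower bound for *every* scheme satisfying the condition.
3. Corollary 2 applies this to the four orders. For POP\* it gives the exact degree of each scheme. For sPOP\* the degree is at most $d$, and can be $1$ for arbitrarily large $d$.
4. Theorem 3 refutes the conjecture in the conclusion of the arXiv version of [1].

The main tool is an exact multivariate solution of weighted size-change recurrences (Proposition 6). Bounds in one parameter do not suffice here, because composition produces arguments of different orders of magnitude.

**Borrowed ideas.** Schemes are in the spirit of size-change abstraction [10] and blind abstraction [3]. We use counters with increments and resets as in [7], and the long-path decomposition of a tree [6]. Peeling strongly connected components, and nesting cycles for lower bounds, are familiar from one-parameter analyses [8, 11]. All proofs are given below.

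## 2. Statement of the results

### Terms

The signature is finite and is split into constructors and defined symbols. The constructors include a constant $0$ and a unary symbol $s$. A *value* is a constructor term. A *basic term* is a defined symbol applied to values. Rewrite systems are finite and have basic left-hand sides. They need not be confluent, left-linear or completely defined.

We write $\mathrm{dh}_R(t)$ for the supremum of the lengths of innermost derivations from $t$. The *runtime complexity* of $R$ maps $n$ to the largest derivation height of a basic term of size at most $n$.

The *depth* of a term is given by $|c(t_1,\dots,t_r)|=1+\max_i|t_i|$ for a constructor $c$, where $\max\emptyset=0$. Variables and terms with a defined root have depth $1$. The numeral $\overline n=s^{n-1}(0)$ has depth $n$. Notation and inequalities extend componentwise to tuples.

For values $t,p$, write $t\sqsubseteq p$ if $|t\sigma|\le|p\sigma|$ for all substitutions $\sigma$. Write $t\sqsubset p$ if the inequality is always strict. Subterms and proper subterms are examples.

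### Schemes

A *scheme* is a finite set of rules $f(x_1,\dots,x_k;y_1,\dots,y_l)\to e$, at least one for each defined symbol, where
$$e::=x_i\mid x_i^-\mid y_j\mid c(e,\dots,e)\mid g(e,\dots,e;\,e,\dots,e).$$
Here $c$ is a constructor and $g$ is defined. We call $x_i$ and $x_i^-$ *atoms*. They stand for "no deeper than the $i$-th normal argument" and "strictly less deep than it".

The *components* of a scheme are the strongly connected components of its call graph. An occurrence of a call to $g$ in a rule for $f$ is *recursive* if $f$ and $g$ lie in the same component. Otherwise $g$ lies in a *lower* component. We require that:

- the normal arguments of any call contain no $y_j$ and no recursive call;
- the normal arguments of a recursive call are atoms.

A normal argument that is not an atom is called *computed*.

An *instance* of the rule is a rewrite rule $f(\vec p;\vec q)\to r$, with arbitrary values $\vec p,\vec q$, where $r$ is obtained from $e$ as follows:

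- each occurrence of $x_i$, $x_i^-$ or $y_j$ is replaced by a value $t$ with $t\sqsubseteq p_i$, $t\sqsubset p_i$ or $t\sqsubseteq q_j$, respectively;
- each computed argument may be wrapped in some unary constructors.

An *instance of the scheme* is a rewrite system consisting of instances of its rules. So a scheme forgets the patterns, and it forgets additive constants in computed arguments. For example,
$$\mathsf{times}(s(x),y;)\to\mathsf{plus}(y;\mathsf{times}(x,y;))$$
is an instance of $\mathsf{times}(x_1,x_2;)\to\mathsf{plus}(x_2;\mathsf{times}(x_1^-,x_2;))$.

A *descent system* is a finite directed multigraph whose vertices, called *states*, each have finitely many registers. Each edge carries an update of the form
$$n'_j=n_{\pi(j)}-\delta(j),\qquad\delta(j)\in\{0,1\},$$
which gives the registers of its target in terms of those of its source. The map $\pi$ is arbitrary. A *run* follows edges and performs their updates, keeping all registers positive. The system *terminates* if it has no infinite run.

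The recursive calls of a scheme are the edges of a descent system on the defined symbols: read $x_i$ as $n_i$ and $x_i^-$ as $n_i-1$. The scheme is *descending* if this system terminates. It is *linear* if each rule contains at most one recursive call.

### Results

A *min-polynomial* is the minimum of finitely many polynomials with coefficients in $\mathbb N$. Min-polynomials are closed under sums, products and substitution. On positive integers, a min-polynomial is either identically $0$ or at least $1$. Changing its arguments by bounded factors changes its value by a bounded factor. The *degree* of a nonzero min-polynomial $P$ is the integer $D$ with $P(n,\dots,n)=\Theta(n^D)$.

**Theorem 1.** It is decidable whether a scheme is linear and descending.

**(a)** If it is, one can compute a min-polynomial $B_f$ for each defined symbol $f$, with the following properties.

- For every instance $R$ there is a constant $C$ such that, for all basic terms,
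$$\mathrm{dh}_R(f(\vec u;\vec v))\le C\cdot B_f(|u_1|,\dots,|u_k|).$$
- There are an instance $R^*$ and constants $\varepsilon>0$ and $H$ such that, for all $f$ and all $n_1,\dots,n_k\ge H$,
$$\mathrm{dh}_{R^*}(f(\overline{n_1},\dots,\overline{n_k};\vec0))\ge\varepsilon\cdot B_f(n_1,\dots,n_k).$$

**(b)** If it is not, some instance has an infinite innermost derivation from a basic term, or has runtime complexity $2^{\Omega(n)}$.

For a defined symbol $f$, define by induction on components
$$\Delta(f)=\max_\rho\bigl(\iota_\rho+\max\{\Delta(g):\rho\text{ contains a non-recursive call to }g\}\bigr).$$
Here $\rho$ ranges over the rules for symbols in the component of $f$. The number $\iota_\rho$ is $1$ if $\rho$ contains a recursive call, and $0$ otherwise.

**Corollary 2.** Every constructor system compatible with one of the four orders is an instance of a linear descending scheme, which can be read off from the orientation. For sPOP\*, with or without parameter substitution, $B_f$ has degree exactly $\Delta(f)$, and $\Delta(f)$ is at most the recursion depth of $f$.

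Let $\mathcal B_d$ be the set of functions of the algebra $\mathcal B_{\mathsf{wsc}}$ of [1] that are definable with at most $d$ nested safe recursions. Section 8 recalls the definition. It is shown in [1] that these functions are computed by sPOP\* systems of recursion depth at most $d$, and the converse is conjectured.

**Theorem 3.** For every $d\ge1$, some orthogonal, completely defined sPOP\* system of recursion depth $d$ over binary words computes a function outside $\mathcal B_d$.

### Examples and scope

1. Take $f_0(x,y;)\to0$ and, for $1\le i\le d$,
$$f_i(s(x),y;)\to f_i(x,y;),\qquad f_i(0,y;)\to f_{i-1}(y,y;).$$
The theorem of [1] gives $O(n^d)$, whereas $\Delta(f_d)=1$.

2. The rules
$$f(s(x),y,z;)\to f(x,z,z;),\qquad f(x,s(y),z;)\to f(x,y,z;)$$
have the bound $n_2+n_1n_3$. None of the four orders orients them, for any choice of normal positions. The second rule forces position 2 to be normal. The first then forces position 3 to be normal, and the duplicated $z$ prevents a multiset decrease.

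3. Add to Example 2 a fourth argument, kept by the first rule and decremented by the second. The bound becomes $n_1+\min(n_4,\,n_2+n_1n_3)$. So minima are necessary.

Tightness in Theorem 1 is per scheme, and $R^*$ need not be confluent. No algorithm can give tight bounds for each individual system, even within sPOP\*. To see this, let $\alpha,\beta$ compute the two homomorphisms of a Post correspondence problem by structural recursion, and let $q$ take quadratic time. Add the rules
$$f(x;)\to g(x;\alpha(x;),\beta(x;)),\qquad g(x;z,z)\to q(x;).$$
Powers of a solution are solutions, so calls to $f$ take linear time exactly when the problem has no solution.

We do not claim that the general algorithm of Theorem 1 runs in polynomial time. The number $\Delta(f)$ is clearly computable in polynomial time.

## 3. Counter graphs

A *counter graph* is a finite directed multigraph together with a finite set of counters. Each edge increments some counters and resets some others. A walk, or a set of edges, increments or resets a counter if one of its edges does.

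Let $N=(N_\gamma)$ assign a positive integer to each counter. A walk is *$N$-bounded* if, for each counter $\gamma$, every segment that does not reset $\gamma$ increments it at most $N_\gamma$ times. Consider the condition

$(*)$ every nonempty closed walk increments some counter that it does not reset.

It can be decided by inspecting all strongly connected sets of edges.

**Lemma 4.** Assume $(*)$. For each edge $\eta$ one can compute a min-polynomial $\mu_\eta$ such that the following hold for all $N$, with a constant $C$ depending only on the graph.

1. Every $N$-bounded walk uses $\eta$ at most $\mu_\eta(N)$ times.
2. Some $CN$-bounded walk from the source of $\eta$ to its target uses $\eta$ at least $\mu_\eta(N)/C$ times.

*Proof.* If $\eta$ lies on no cycle, take $\mu_\eta=1$. Otherwise, a *peeling* is a sequence $(D_1,\gamma_1),\dots,(D_r,\gamma_r)$ constructed as follows.

Let $D_1$ be the edge set of the strongly connected component containing $\eta$. A counter is *eligible at stage $i$* if $D_i$ increments it but does not reset it. Such a counter exists, by $(*)$ applied to a closed walk covering $D_i$. Choose an eligible counter $\gamma_i$, and delete from $D_i$ the edges that increment it. If $\eta$ is deleted or no longer lies on a cycle, stop. Otherwise let $D_{i+1}$ be the edge set of the component of $\eta$ in what remains. There are finitely many peelings.

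Let $a_i(\gamma)$ be the largest $j<i$ such that $D_j$ resets $\gamma$, or $0$ if there is none. Put $a_i=a_i(\gamma_i)$ and
$$Q_0=1,\qquad Q_i=Q_{i-1}+N_{\gamma_i}Q_{a_i}.$$
Define $\mu_\eta$ as the minimum of the final polynomial $Q_r$ over all peelings.

*Upper bound.* Fix a peeling and an $N$-bounded walk. A *$D_i$-block* is a maximal nonempty segment consisting of edges of $D_i$. Let $U_i$ be the number of $D_i$-blocks. Let $I_i$ be the number of occurrences of edges of $D_i$ that increment $\gamma_i$.

A walk cannot re-enter a strongly connected component, so $U_1\le1$. The set $D_{a_i+1}$ contains $D_i$ and does not reset $\gamma_i$. Hence
$$I_i\le N_{\gamma_i}U_{a_i+1}.$$
Deleting these $I_i$ occurrences cuts the $D_i$-blocks into at most $U_i+I_i$ pieces. If $i<r$, each piece contains at most one $D_{i+1}$-block. If $i=r$, then $\eta$ is either among the deleted edges or occurs at most once in each piece.

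By induction, $U_i\le Q_{i-1}$ and $U_i+I_i\le Q_i$. So $\eta$ occurs at most $Q_r$ times.

*Lower bound.* Round each $N_\gamma$ down to a power of two. This changes $\mu_\eta(N)$ by a bounded factor. Construct a peeling greedily. Put $M_0=1$. At stage $i$, choose an eligible $\gamma$ minimising $N_\gamma M_{a_i(\gamma)}$, and call the minimum $M_i$.

We claim that $M_i\ge M_{i-1}$. This is clear if $a_i=i-1$. Otherwise $\gamma_i$ was eligible at stage $i-1$, with $a_{i-1}(\gamma_i)=a_i$, and the claim follows from the minimality of $M_{i-1}$.

All $M_i$ are powers of two, so $b_i=M_i/M_{i-1}$ is a positive integer. Induction also gives $Q_i\le2^iM_i$.

Let $\omega_i$ be a closed walk at the source of $\eta$ whose edge set is exactly $D_i$. Choose these walks of length at most $\ell$, where $\ell$ depends only on the graph. Define walks
$$\zeta_{r+1}=\text{the empty walk},\qquad \zeta_i=(\omega_i\zeta_{i+1})^{b_i}.$$
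The walk $\zeta_1$ contains $M_r$ copies of $\omega_r$. It therefore uses $\eta$ at least $M_r\ge2^{-r}\mu_\eta(N)$ times.

Fix a counter $\gamma$. Let $a$ be the last index for which $D_a$ resets $\gamma$, or $0$ if there is none. The walk $\zeta_1$ is a concatenation of copies of $\omega_1,\dots,\omega_a$ and $\zeta_{a+1}$. Each of $\omega_1,\dots,\omega_a$ resets $\gamma$, and any two copies of $\zeta_{a+1}$ are separated by a copy of $\omega_a$. A segment without a reset of $\gamma$ therefore meets at most one copy of $\zeta_{a+1}$ and has at most $2\ell$ other edges.

For $i>a$, the walk $\zeta_{a+1}$ contains $M_i/M_a$ copies of $\omega_i$. If $\omega_i$ increments $\gamma$, then $\gamma$ was eligible at stage $i$, so $M_i/M_a\le N_\gamma$. The segment thus increments $\gamma$ at most $2\ell+r\ell N_\gamma$ times. The walk $\zeta_1\eta$ proves (2). ∎

## 4. Weighted descent systems

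### From registers to counters

Registers can be copied, while counters cannot. The following construction removes copying and loses only a constant factor.

Fix a descent system and a start state $q_0$ with $k$ registers. Let $\kappa\ge1$ bound the number of registers of every state. Take $2\kappa$ counters of each *colour* $i\in\{1,\dots,k\}$.

A *labelling* $L$ of a state assigns to each register $j$ a nonempty set $L(j)$ of counters of a single colour. We call this the colour of the register. Write $\bigcup L$ for the union of the sets $L(j)$.

Define a counter graph $G$ whose vertices are the labelled states $(q,L)$. Let $\tau:q\to q'$ be an edge with update $(\pi,\delta)$, and let $I\subseteq\bigcup L'$. There is an edge $(\tau,I)$ from $(q,L)$ to $(q',L')$ if, for every register $j$ of $q'$,
$$L'(j)\supseteq L(\pi(j)),\qquad\text{and}\qquad \delta(j)=1\ \Rightarrow\ I\cap L'(j)\ne\emptyset.$$
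This edge increments the counters in $I$ and resets all counters outside $\bigcup L'$. It *projects* to $\tau$.

The initial vertex is $q_0$ with each register $i$ labelled by one fixed counter of colour $i$. Keep only the vertices reachable from it. A vector $N=(N_1,\dots,N_k)$ is used as a bound by giving each counter of colour $i$ the bound $N_i$.

**Lemma 5.**

1. Take an $N$-bounded walk from the initial vertex, and execute its projection from $(q_0,\vec n)$, computing in $\mathbb Z$. Then each register of colour $i$ always lies between $n_i-2\kappa N_i$ and $n_i$.
2. Every finite run from $(q_0,\vec n)$ is the projection of an $\vec n$-bounded walk from the initial vertex.

*Proof.* (1) Start all counters at $0$. The conditions on edges preserve the following invariant: a register $j$ of colour $i$ has value at most $n_i$, and at least $n_i$ minus the sum of the counters in $L(j)$. Indeed, no counter of $L(\pi(j))$ is reset by the step, and a decrement of $j$ is matched by an increment in $L'(j)$. The sum is at most $2\kappa N_i$.

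(2) Form a forest whose nodes are the pairs $(t,j)$, where $j$ is a register at time $t$. The parent of $(t,j)$ is $(t-1,\pi(j))$, for the update performed at step $t$. Mark $(t,j)$ if $\delta(j)=1$. A path down from the root $(0,i)$ has fewer than $n_i$ marked nodes.

At each non-leaf, select a child whose subtree has greatest height. The selected edges partition the nodes into *chains*. A chain is *alive* at the times of its nodes. At most $\kappa$ chains are alive at any time.

The chain through a node lasts as long as that node has descendants. Consequently, **every chain that meets the path from a root to $(t,j)$ is alive at time $t$.**

Give each chain a counter with the colour of its root, so that chains alive at equal or consecutive times get different counters. The chains through the roots get the initial counters. The others are treated greedily in order of starting time. A chain starting at time $t$ conflicts only with previously treated chains alive at $t-1$ or $t$, and there are fewer than $2\kappa$ of these.

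Let $L_t(j)$ consist of the counters of the chains meeting the path from the root to $(t,j)$. At step $t$, increment the counters of the chains whose node at time $t$ is marked. This defines a walk in $G$ projecting to the run.

By the bold statement, $\bigcup L_t$ is exactly the set of counters of chains alive at time $t$. So a counter is reset between any two chains that use it. While one chain uses it, it counts marked nodes of that chain. For colour $i$ there are fewer than $n_i$ of these. ∎

It follows that **a descent system terminates if and only if $G$ satisfies $(*)$ for every start state.** If $(*)$ holds, Lemmas 5(2) and 4(1) bound the length of the runs from each configuration. If $(*)$ fails, walk to an offending closed walk and repeat it forever. This walk is $N$-bounded for some $N$, and Lemma 5(1) turns it into an infinite run from a large $\vec n$. This proves the decidability assertion of Theorem 1, which is also a case of [10].

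### Weights

From now on, functions may depend on a parameter $K\in\mathbb N$. It will bound the number of constructors wrapped around a computed argument.

Let $F$ map tuples of positive integers to $\mathbb N\cup\{-\infty\}$, and be monotone for each $K$. Call $F$ *tame* if one of the following holds:

- $F$ is identically $-\infty$, for all $K$. Its *type* is then $-\infty$.
- There are a min-polynomial $P$ and a *threshold* $H$ such that for each $K\ge H$ there is a $C$ with
$$P(\vec n)/C\le F(\vec n)\le C\,P(\vec n)\qquad\text{for all }\vec n\ge H.$$
Its *type* is then $P$, which may be $0$.

Neither $P$ nor $H$ depends on $K$. Sums and maxima of tame functions are tame. In both cases the types are added, except that $-\infty$ is absorbing for sums and is ignored in maxima.

**Proposition 6.** Consider a terminating descent system with a *sink*, a state without registers or outgoing edges. Give each edge $\tau$ a tame weight $w_\tau$, which is a function of the registers before the step. For a state $q_0$ other than the sink, let $F(\vec n)$ be the greatest total weight of a run from $(q_0,\vec n)$ to the sink, or $-\infty$ if there is none. Then $F$ is tame, and its type is computable from the types of the weights.

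*Proof.* There are finitely many runs from each configuration, by König's lemma. A run can be replayed from larger initial values, so $F$ is monotone.

Delete the edges of type $-\infty$ and build $G$, which satisfies $(*)$. Call an edge of $G$ *useful* if it lies on a walk from the initial vertex to the sink. If there is no useful edge, then $F$ is identically $-\infty$, by Lemma 5(2).

Otherwise, let $\eta$ be a useful edge projecting to $\tau$. Let $\chi(1),\dots,\chi(m)$ be the colours of the registers at its source. Let $P_\eta(\vec n)$ be the type of $w_\tau$ evaluated at $(n_{\chi(1)},\dots,n_{\chi(m)})$. We show that $F$ has type
$$P(\vec n)=\sum_{\eta\text{ useful}}\mu_\eta(\vec n)\,P_\eta(\vec n).$$
Let $H\ge1$ be a common threshold of the weights, and fix $K\ge H$.

For the upper bound, let $\vec n\ge H$, and lift a run to an $\vec n$-bounded walk. Registers of colour $i$ never exceed $n_i$. By monotonicity, each occurrence of $\eta$ has weight $O(P_\eta(\vec n))$. By Lemma 4(1), there are at most $\mu_\eta(\vec n)$ occurrences.

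For the lower bound, fix a useful $\eta$. Extend the walk of Lemma 4(2) by shortest paths from the initial vertex and to the sink. For any $N$, this gives a $C_0N$-bounded walk that uses $\eta$ at least $\mu_\eta(N)/C_0$ times. The constant $C_0$ depends only on $G$.

Let $\vec n\ge\max(2H,4\kappa C_0)$ and take $N_i=\lfloor n_i/(4\kappa C_0)\rfloor$. By Lemma 5(1), the projection of the walk is a run in which every register of colour $i$ is at least $n_i/2\ge H$. All its weights are therefore nonnegative, and each occurrence of $\eta$ has weight $\Omega(P_\eta(\vec n))$. Hence $F(\vec n)=\Omega(\mu_\eta(\vec n)P_\eta(\vec n))$.

Choosing $\eta$ to give the largest summand yields $F=\Omega(P)$. The threshold does not depend on $K$. ∎

## 5. From rewriting to recurrences

Fix a descending scheme and a number $K$. We define a bound $V_f(\vec n;\vec m)$ on the depth of results and a bound $T_f(\vec n)$ on time. All arguments are positive integers.

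A rule is *enabled* at $\vec n$ if $n_i\ge2$ whenever $x_i^-$ occurs in it. The subexpressions of an enabled rule are evaluated by
$$[x_i]=n_i,\qquad[x_i^-]=n_i-1,\qquad[y_j]=m_j,$$
$$[c(\vec e\,)]=1+\max_h\,[e_h],\qquad[g(\vec a;\vec e\,)]=V_g(\langle\vec a\rangle;[\vec e\,]).$$
Here $\langle a\rangle=[a]$ for an atom and $\langle a\rangle=K+[a]$ for a computed argument. Note that $\langle a\rangle$ does not depend on $\vec m$. Put
$$V_f(\vec n;\vec m)=\max\Bigl(1,\ \max_e\,[e]\Bigr),\qquad T_f(\vec n)=\max_e\Bigl(1+\sum_{g(\vec a;\dots)\text{ in }e}T_g(\langle\vec a\rangle)\Bigr).$$
In both formulas, $e$ ranges over the right-hand sides of the enabled rules for $f$, and an empty maximum is $0$. The sum is over all occurrences of calls in $e$.

These definitions are by well-founded induction on $(f,\vec n)$. Each call either goes to a lower component or makes a step in the terminating descent system.

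We also define a *witness* instance $R_K$. For each scheme rule, it contains all instances of the following form.

- The safe patterns are distinct variables, which replace the $y_j$.
- If $x_i^-$ does not occur, $p_i$ is a fresh variable.
- If $x_i^-$ occurs, $p_i=c(z_1,\dots,z_r)$ for some constructor $c$ of positive arity and fresh variables $\vec z$. One of the $z_h$ replaces $x_i^-$.
- The pattern $p_i$ replaces $x_i$, and each computed argument is wrapped in $s^K$.

Up to renaming of variables, this system is finite.

**Lemma 7.** Let $R$ be an instance that wraps each computed argument in at most $K$ constructors. Let $\vec u,\vec v$ be normal forms with $|\vec u|\le\vec n$ and $|\vec v|\le\vec m$. Then $\mathrm{dh}_R(f(\vec u;\vec v))\le T_f(\vec n)$, and every normal form reached by innermost rewriting has depth at most $V_f(\vec n;\vec m)$.

*Proof.* Use induction on $(f,\vec n)$. If the term is irreducible, its depth is $1$ and we are done.

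Otherwise, the first step applies an instance $f(\vec p;\vec q)\to r$ of a scheme rule with right-hand side $e$. The matching substitution $\sigma$ maps variables to normal forms. The scheme rule is enabled, because a value $t$ replacing $x_i^-$ satisfies $1\le|t\sigma|<|u_i|\le n_i$.

Let $e'$ be a subexpression of $e$, and let $r'$ be the corresponding subterm of $r$. We claim that innermost derivations from $r'\sigma$ have length at most the sum of $T_g(\langle\vec a\rangle)$ over the calls in $e'$, and that they reach only normal forms of depth at most $[e']$.

This follows by structural induction. For atoms and safe variables, $r'\sigma$ is a normal form of the required depth. The constructor case is immediate. In a call, all arguments are normalised before a root step occurs. Their normal forms have depths at most $\langle\vec a\rangle$ and $[\vec e\,]$, so the outer induction hypothesis applies. Taking $e'=e$ proves the lemma. ∎

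**Lemma 8.** Let $\vec u,\vec v$ be normal forms of $R_K$ with $|\vec u|\ge\vec n$ and $|\vec v|\ge\vec m$.

1. The term $f(\vec u;\vec v)$ has an innermost derivation to a normal form of depth at least $V_f(\vec n;\vec m)$.
2. If the scheme is linear, then $\mathrm{dh}_{R_K}(f(\vec u;\vec v))\ge\varepsilon\,T_f(\vec n)$, where $\varepsilon>0$ depends only on the scheme.

*Proof.* All innermost derivations are finite, by Lemma 7. Every scheme rule enabled at $\vec n$ has a matching instance in $R_K$ in which each $x_i^-$ becomes a term of depth $|u_i|-1$. Indeed, if $x_i^-$ occurs then $|u_i|\ge2$. So $u_i$ has a constructor root, and we can select a deepest argument.

(1) Use induction on $(f,\vec n)$. If $V_f(\vec n;\vec m)=1$, any normal form suffices. Otherwise, apply such an instance of a rule attaining the maximum. By structural induction, the subterm corresponding to each subexpression $e'$ can be normalised to depth at least $[e']$. For a call, first normalise the arguments in this way, then use the outer induction hypothesis.

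(2) Let $b\ge1$ bound the number of calls in a rule. Suppose the claim holds with a constant $\varepsilon\le1$ on all lower components. We prove it with $\varepsilon/b$ on the current component, by induction on $(f,\vec n)$.

We may assume $T_f(\vec n)>0$. Apply an instance, as above, of a rule attaining the maximum. Write $T_f(\vec n)=1+S+T'$. Here $S$ is the contribution of the non-recursive calls, and $T'$ is that of the recursive call, or $0$ if there is none. If there are non-recursive calls, select one contributing at least $S/b$.

Normalise the result from the inside out. Evaluate the normal arguments of the selected call as in (1). Evaluate the selected call and the recursive call by longest derivations, once their arguments are normal forms. Evaluate everything else arbitrarily.

These requirements are compatible. The recursive call lies in no normal argument, its own normal arguments are atoms, and the lower bounds do not depend on safe arguments. The derivation has length at least
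$$1+\varepsilon S/b+(\varepsilon/b)T'\ge(\varepsilon/b)\,T_f(\vec n).$$
There are finitely many components, so (2) follows. ∎

## 6. Proof of Theorem 1

### Part (a)

Put $m_0=0$. A *tame form* is a function
$$\max_{0\le j\le l}\bigl(m_j+A_j(\vec n)\bigr)$$
with tame coefficients $A_j$. We prove by induction on components that **each $V_f$ is a tame form and each $T_f$ is tame, with computable types.** A function attached to a rule is given the value $-\infty$ wherever the rule is not enabled. This preserves monotonicity and has no effect when $\vec n\ge2$.

*Step 1: expressions without recursive calls.* We show by structural induction that $[e]$ is a tame form. This is clear for atoms, safe variables and constructors.

Consider a call $g(\vec a;\vec e\,)$ to a lower component. A computed argument $a$ contains no safe variable, so $[a]$ is a tame function of $\vec n$. Since $[a]\ge1$, the function $\langle a\rangle=K+[a]$ is tame of the same type. Moreover, every $\langle a\rangle$, atomic or computed, is at least any prescribed threshold $H$ as soon as $K>H$ and $\vec n>H$.

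Hence, for any tame $A$, the function $A(\langle\vec a\rangle)$ is tame, and its type is obtained by substitution. This applies to $T_g$ and to the coefficients $A_{g,h}$ of $V_g$. With the convention $[e_0]=0$, we have
$$[g(\vec a;\vec e\,)]=\max_{h\ge0}\bigl([e_h]+A_{g,h}(\langle\vec a\rangle)\bigr).$$
This is a tame form, because addition distributes over maxima.

*Step 2: depth of results.* We build a weighted descent system. Its states are a sink and the pairs $(f,j)$, where $f$ lies in the current component and $j$ is $0$ or a safe position of $f$. The registers of $(f,j)$ are the normal arguments of $f$. Add an edge of weight $1$ from each $(f,0)$ to the sink.

For a rule of $f$ without a recursive call, Step 1 gives $[e]=\max_j(m_j+E_j)$. For each $j$, add an edge of weight $E_j$ from $(f,j)$ to the sink.

Now take a rule of $f$ with the recursive call $g(\vec a;\vec e\,)$. Apply Step 1 to the right-hand side with this call replaced by a fresh safe variable. By linearity, Step 1 also applies to each $e_h$. We get tame functions $E_j$, $E_*$ and $F_{hj}$ such that
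$$[e]=\max\Bigl(\max_j(m_j+E_j),\ E_*+V_g(\langle\vec a\rangle;[\vec e\,])\Bigr),\qquad[e_h]=\max_j(m_j+F_{hj}).$$
Put $F_{00}=0$, and $F_{0j}=-\infty$ for $j>0$. For each $j$, add an edge of weight $E_j$ from $(f,j)$ to the sink. For all $j,h\ge0$, add an edge from $(f,j)$ to $(g,h)$ with update $\vec a$ and weight $E_*+F_{hj}$.

This system terminates, because the scheme is descending. Let $A_{f,j}(\vec n)$ be the greatest weight of a run from $((f,j),\vec n)$ to the sink. Splitting off the first edge of a run shows that the functions $\max_j(m_j+A_{f,j}(\vec n))$ satisfy the defining recurrence of the $V_f$. By well-founded induction they equal the $V_f$. The $A_{f,j}$ are tame by Proposition 6.

*Step 3: time.* Take as states a sink and the symbols of the component. Each rule for $f$ gives an edge from $f$ of weight
$$1+\sum_{\text{non-recursive calls }g(\vec a;\dots)}T_g(\langle\vec a\rangle),$$
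which is tame by Step 1. The edge follows the recursive call if there is one, and otherwise leads to the sink. Also add an edge of weight $0$ from each symbol to the sink.

Then $T_f(\vec n)$ is the greatest weight of a run from $(f,\vec n)$ to the sink. It is tame by Proposition 6. This completes the induction.

*Conclusion.* Let $B_f$ be the type of $T_f$, and let $H\ge1$ be a common threshold. Given an instance $R$, choose $K\ge H$ large enough for Lemma 7. With $\vec n=|\vec u|$, monotonicity gives
$$\mathrm{dh}_R(f(\vec u;\vec v))\le T_f(\vec n)\le T_f(H\vec n)=O(B_f(H\vec n))=O(B_f(\vec n)).$$
For the lower bound, take $R^*=R_H$ and apply Lemma 8(2).

### Part (b)

In $R_0$, we can follow any recursive call from a term whose normal arguments are numerals of depth at least $2$ and whose safe arguments are normal forms. Apply the instance of the rule that matches numerals, and normalise the safe arguments of the call. Either this produces an infinite derivation, or the call is ready to be evaluated, with its numerals updated as in the descent system.

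Suppose the scheme is not descending. Take an infinite run and add $1$ to all register values. Following this run gives an infinite innermost derivation from a basic term.

Suppose the scheme is descending, but some rule for $f$ has two recursive calls. Let $h$ be the number of defined symbols. Let $\lambda(n)$ be the least derivation height in $R_0$ of a term $f(\vec u;\vec v)$, where $\vec u$ are numerals of depth at least $n$ and $\vec v$ are normal forms.

For $n>h$, apply that rule and evaluate from the inside out. From each of the two calls, at most $h-1$ further recursive calls lead back to $f$, with numerals of depth at least $n-h$. Thus $\lambda(n)\ge1+2\lambda(n-h)$, and $\lambda(n)=2^{\Omega(n)}$. The term $f(\overline n,\dots,\overline n;\vec0)$ has size $O(n)$. ∎

## 7. Proof of Corollary 2

Each of the four orders [1, 2] is based on a precedence. It compares $f(\vec p;\vec q)$ with a term $t$ by one of three clauses.

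- The first is the subterm clause.
- The second applies when the root of $t$ is below the defined symbol $f$. It permits only normal data and lower symbols in the normal arguments of $t$. At most one safe argument may contain defined symbols not below $f$.
- The third applies when the root of $t$ is equivalent to the defined symbol $f$. It requires a strict multiset or product decrease of the normal arguments. All defined symbols in the safe arguments are below $f$.

Only the first clause applies when the larger term is a value. On values, the orders are therefore the proper subterm relation, modulo an equivalence that renames constructors and permutes arguments. This equivalence preserves depth under every substitution.

Unfolding the clauses shows that each oriented rule $f(\vec p;\vec q)\to r$ has the following properties.

1. Every defined symbol in $r$ is below or equivalent to $f$. At most one occurrence is equivalent to $f$.
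2. The normal arguments of calls in $r$ contain only variables of $\vec p$, constructors, and defined symbols below $f$.
3. Let $\vec t$ be the normal arguments of a call equivalent to $f$. There is a nonempty set $X$ of positions such that the $p_i$ with $i\notin X$ are matched one-to-one with equivalent terms among $\vec t$. Each remaining $t_j$ is equivalent to a proper subterm of some $p_i$ with $i\in X$.

To obtain the scheme, replace the matched arguments in (3) by $x_i$ and the remaining ones by $x_i^-$. In all other calls, replace a normal argument by $x_i$ if it is equivalent to $p_i$, or by $x_i^-$ if it is equivalent to a proper subterm of $p_i$. Replace each remaining variable by $x_i$ if it occurs in some $p_i$, and otherwise by a suitable $y_j$.

The recursive calls of the scheme are equivalent to $f$ in the precedence. So (1)–(3) give a linear scheme, of which the system is an instance. Each recursive step replaces the numbers $n_i$ with $i\in X$ by finitely many copies of $n_i-1$. The multiset of registers decreases, so the scheme is descending.

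For sPOP\* and its extension there are no computed arguments. Each recursive step permutes the registers and decrements at least one. We show $T_f(n,\dots,n)=\Theta(n^{\Delta(f)})$ by induction on components.

A run has $O(n)$ recursive steps and at most one final rule, and all arguments are at most $n$. This gives the upper bound. Conversely, any rule $\rho$ of the component can be reached in a bounded number of steps. If $\iota_\rho=1$, it lies on a cycle, which can be repeated $\Omega(n)$ times while all registers stay above $n/2$. This gives the lower bound.

The recursion depth $\mathrm{rd}(f)$ of [1] is the greatest number of symbols declared recursive on a strictly descending precedence chain starting at $f$. It is constant on components. If $\iota_\rho=1$, then $f$ is declared recursive, and by (1) every other call $g$ in $\rho$ has $\mathrm{rd}(g)<\mathrm{rd}(f)$. If $\iota_\rho=0$, every call has $\mathrm{rd}(g)\le\mathrm{rd}(f)$. Induction gives $\Delta(f)\le\mathrm{rd}(f)$. ∎

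## 8. Proof of Theorem 3

In this section $|w|$ is the length of a binary word, $\epsilon$ is the empty word, and $S_a(w)=wa$.

The initial functions of $\mathcal B_{\mathsf{wsc}}$ are the constant $\epsilon$, the successors $S_0,S_1$, the predecessor, the projections, and case distinction on whether a word is empty or ends in $0$ or $1$. The algebra is closed under weak composition,
$$f(\vec x;\vec y)=h(x_{i_1},\dots,x_{i_k};\vec g(\vec x;\vec y)),$$
and under safe recursion,
$$f(\epsilon,\vec x;\vec y)=g(\vec x;\vec y),\qquad f(za,\vec x;\vec y)=h_a(z,\vec x;\vec y,f(z,\vec x;\vec y)).$$
Initial functions have nesting $0$. Composition takes the maximum nesting of its constituents, and recursion adds one to that maximum.

### The system

For $a,b\in\{0,1\}$ and $1\le i<d$, take the rules
$$\begin{aligned}
Z_1(\epsilon,y;w)&\to w,\\
Z_1(S_a(x),\epsilon;w)&\to w,\\
Z_1(S_a(x),S_b(y);w)&\to S_b(S_a(Z_1(x,y;w))),\\
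Z_{i+1}(x,y;w)&\to L_{i+1}(x,x,y;w),\\
L_{i+1}(\epsilon,x,y;w)&\to w,\\
L_{i+1}(S_a(z),x,y;w)&\to Z_i(x,y;L_{i+1}(z,x,y;w)).
\end{aligned}$$
The system is orthogonal and completely defined. It is oriented by sPOP\* with the precedence $Z_d>L_d>\dots>Z_2>L_2>Z_1$ and the constructors below $Z_1$. (Safe arguments of recursive calls are compared weakly, as in the examples and the completeness proof of [1].) Only $Z_1,L_2,\dots,L_d$ are recursive, so the recursion depth is $d$.

Put $F_d(x,y)=Z_d(x,y;\epsilon)$. For $|x|=|y|=n$,
$$F_d(x,y)=(x_1y_1x_2y_2\cdots x_ny_n)^{n^{d-1}}.$$
Suppose $F_d\in\mathcal B_d$, and fix a definition. By composing with projections, we may assume that both arguments are normal. We show that the output then splits into few pieces, each almost determined by just one of the two inputs.

### Decomposing the output

**Lemma 9.** To each word $x$ of length $n\ge1$ one can assign a factor-closed set $\Pi(x)$ of $O(n^4)$ words, with the following property. Let $|x|=|y|=n$. Let $g$ be a function of nesting $e$ occurring in the fixed definition, and let each of its normal arguments be a prefix of $x$ or of $y$. Then its value has the form
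$$p\,\pi_1\cdots\pi_m,\qquad m=O(n^{\max(e-1,0)}),$$
where $p$ is empty or a prefix of a safe argument, and each $\pi_i$ lies in $\Pi(x)\cup\Pi(y)$.

*Proof.* Put both letters and all factors of $x$ into $\Pi(x)$. More words are added below.

*Nesting zero.* The *$b$-top* of a word consists of its last $b$ letters, or of the whole word if it is shorter. Call a function *$b$-local* if the $b$-tops of its arguments determine an instruction of the following kind that produces its value:

> Take a specified argument, or $\epsilon$. Delete a specified number, at most $b$, of final letters. Append a specified word of length at most $b$.

Initial functions are $1$-local. Composing a $b'$-local function with $b$-local functions gives a $(b+b')$-local function. So every function of nesting $0$ is $b$-local for some $b$, and satisfies the lemma.

*A recursion of nesting one.* Let the base and step functions be $b$-local. Let the recursion argument be $a_1\cdots a_r$. By symmetry, assume it is a prefix of $x$. Let $w_t$ be the value of the recursion at $a_1\cdots a_t$.

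Let $t_0$ be the last $t\ge1$ at which the instruction producing $w_t$ does not take $w_{t-1}$. Put $t_0=0$ if there is no such $t$. Then $w_{t_0}$ is a possibly empty prefix of an argument, followed by at most $b$ letters. Every later step deletes at most $b$ letters and appends at most $b$ letters.

Choose $t_1\in[t_0,r]$ with $|w_{t_1}|$ least. Write $w_{t_1}=p'v$, where $v$ is its $b$-top. If $p'$ is nonempty, all $w_t$ with $t\ge t_0$ have length at least $|p'|+b$. So no step after $t_0$ inspects or changes their first $|p'|$ letters. In either case, $w_t=p'v_t$ for all $t\ge t_0$, and the evolution of $v_t$ does not depend on $p'$.

It follows that $v_r$ is determined by $x$, $r$, $t_1$, $v$ and the $b$-tops of the parameters of the recursion. For fixed $x$ there are $O(n^2)$ possibilities for $v_r$, each of length $O(n)$. Add all their factors to $\Pi(x)$. Doing this for the finitely many recursions of nesting one in the definition adds $O(n^4)$ words.

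Since $p'$ is a prefix of $w_{t_0}$, the result $p'v_r$ has the required form with $m=O(1)$.

*The remaining cases.* A prefix of a word of the stated form again has that form, with no more pieces. Let $m_g$ bound the number of pieces for $g$. A weak composition then satisfies $m_f\le m_h+\max_i m_{g_i}$. A recursion satisfies $m_f\le m_g+n\max_a m_{h_a}$, which is $O(n^{e-1})$ if its nesting is $e\ge2$. In both cases, all normal arguments remain prefixes of $x$ or $y$. Induction on the definition completes the proof. ∎

### The contradiction

By Lemma 9, there is a constant $C\ge1$ such that $F_d(x,y)$ is always a concatenation of at most $Cn^{d-1}$ words of $\Pi(x)\cup\Pi(y)$. Its length is $2n^d$, so some piece has length at least $2n/C$.

A factor of this piece of length $\lfloor2n/C\rfloor$ meets at most two copies of $x_1y_1\cdots x_ny_n$. Put $h=\lfloor n/(4C)\rfloor$. For large $n$, it follows that for **every** pair $x,y$ of length $n$, some block
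$$x_{i+1}y_{i+1}\cdots x_{i+h}y_{i+h}$$
belongs to $\Pi(x)\cup\Pi(y)$.

Now choose $x$ and $y$ independently and uniformly at random. For fixed $x$ and $i$, the block is uniformly distributed over $2^h$ words. So it lies in $\Pi(x)$ with probability $O(n^42^{-h})$. The same holds for $\Pi(y)$, with the roles of $x$ and $y$ exchanged.

The probability that some block lies in $\Pi(x)\cup\Pi(y)$ is therefore $O(n^52^{-h})$, which is less than $1$ for large $n$. This contradiction shows that $F_d\notin\mathcal B_d$. ∎
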